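\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
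\newcommand{\bR}{\mathbf R}
\newcommand{\be}{\mathbf e}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{On the non-invariant part of the center of the small quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adjoint group $G$ of a simple Lie algebra $\fg$ acts on the center of the small quantum group $\fu_\zeta(\fg)$. We describe every isotypic component of this action by congruences, and realize a family of nontrivial components in the cohomology of an affine Springer fiber. For the fundamental representations of $\mathfrak{sp}_{2n}$ and the vector representation of $\mathfrak{so}_{2n+1}$, we identify the multiplicity spaces with spaces of quasi-invariant polynomials of bounded degree. It follows that for $\mathfrak{sp}_{2n}$ the invariants form an exponentially small part of the center of a regular block.
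\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a complex simple group of adjoint type with Lie algebra $\fg$. Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\ft\subset\fb$. Write $W$ for the Weyl group, $h$ for the Coxeter number and $\Lambda$ for the root lattice, and put $\tW=W\ltimes\Lambda$. Let $\zeta$ be a root of unity of odd order $\ell>h$, where $\ell$ is coprime to $h$ and to the determinant of the Cartan matrix.

The blocks of the small quantum group $\fu_\zeta=\fu_\zeta(\fg)$ are indexed by the $W$-orbits in $\Lambda/\ell\Lambda$, with the origin placed at $-\rho$. We write $Z^\lambda$ for the center of the block of $\lambda$. The stabilizer $W_\lambda$ is a parabolic subgroup of $W$, and $\be^-_\lambda$ denotes its antisymmetrizing idempotent. For a regular block we write $Z^{\rm reg}$.

The group $G$ acts on $Z^\lambda$ through the quantum Frobenius map. Work on the center has so far concentrated on the invariants of this action. Lachowska and Qi conjectured a relation with diagonal coinvariants \cite{LQ1,LQ2}. Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot constructed a subalgebra of the invariants from affine Springer fibers \cite{BBASV}. Its dimension was found in \cite{BAL,BBASV}, and by Hemelsoet, Kivinen and Lachowska \cite{HKL}. Computations in small rank show that other representations of $G$ occur outside type $A$ \cite{HV}. As far as we know, no multiplicity of a nontrivial representation in $Z^{\rm reg}$ has been determined for an infinite family of Lie algebras.

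In this paper we determine such multiplicities, in all blocks. Let $n\ge2$, and let $W$ be the group of signed permutations of $x_1,\dots,x_n$. For a partition $\nu$ of $n$ with Specht module $S_\nu$, put
\[
Q_\nu^D=\left\{f\in\C[x_1,\dots,x_n]\otimes S_\nu\ \middle|\
\begin{array}{l}\deg_{x_a}f\le D\ \text{ for all }a,\\
f\equiv(ab)f \bmod (x_a^2-x_b^2)^2\ \text{ for all }a\ne b\end{array}\right\}.
\]
In the congruence, the transposition $(ab)$ acts on $S_\nu$ only. The group $W$ acts diagonally on $Q_\nu^D$, and sign changes act trivially on $S_\nu$. Let $\chi$ be the character of $W$ which is trivial on $S_n$ and equals $-1$ on each change of one sign.

\begin{theorem}\label{thm:main}
The following hold for every block $\lambda$.
\begin{enumerate}
\item[(a)] Let $\fg=\mathfrak{sp}_{2n}$, and let $V_{2j}\subset\bigwedge^{2j}\C^{2n}$ be the primitive part, for $0\le 2j\le n$. Then
\[\Hom_G(V_{2j},Z^\lambda)\cong\be^-_\lambda\, Q^{2n}_{(n-j,j)}.\]
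\item[(b)] Let $\fg=\mathfrak{so}_{2n+1}$. Then
\[\Hom_G(\C^{2n+1},Z^\lambda)\cong\be^-_\lambda\big(Q^{2n-4}_{(n)}\otimes\chi\big).\]
\end{enumerate}
\end{theorem}

The odd fundamental representations of $\mathfrak{sp}_{2n}$ are not representations of $G$, so (a) accounts for all fundamental representations. The theorem has the following numerical consequences.

\begin{corollary}\label{cor:numbers}
\begin{enumerate}
\item[(a)] For $\fg=\mathfrak{sp}_{2n}$, each $V_{2j}$ occurs in $Z^{\rm reg}$ at least $(2n+1)^n/(7(n+1)^3)$ times, and
\[\frac{\dim Z^{\rm reg}}{\dim (Z^{\rm reg})^G}\ \ge\ \frac1{7(n+1)^3}\binom{2n}{2\lfloor n/2\rfloor}.\]
\item[(b)] For $\fg=\mathfrak{so}_{2n+1}$, the vector representation occurs exactly $(2n-3)^n$ times in $Z^{\rm reg}$. Its multiplicity in the whole center is
\[\binom{((2n-3)\ell+1)/2}{n}.\]
\end{enumerate}
\end{corollary}

Thus in type $C_n$ the count $(h+1)^n$ suggested by diagonal coinvariants falls short of $\dim Z^{\rm reg}$ by a factor of at least $4^n$, up to a polynomial.

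We deduce Theorem \ref{thm:main} from a geometric statement which is not limited to these two types. Let $\Fl_\gamma$ be the affine Springer fiber of $\gamma=ts$ in the affine flag variety of the dual group $G^\vee$, where $s$ is regular in the Cartan subalgebra. Its cohomology carries the dot action of $\tW$ and a commuting Springer action.

\begin{theorem}\label{thm:geom}
Let $V$ be one of the following representations:
\begin{enumerate}
\item[(i)] the irreducible representation whose highest weight is the dominant short root, for $\fg$ not of type $G_2$;
\item[(ii)] a summand of an even exterior power of $\C^{2n}$, for $\fg=\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$.
\end{enumerate}
Let $\tW$ act on the zero weight space $V^T$ through $W$. Then
\[\Hom_G(V,Z^\lambda)\cong\be_\lambda^-\Hom_{\tW}\big(V^T,H^*(\Fl_\gamma)\big),\]
where $\Hom_{\tW}$ refers to the dot action and $\be^-_\lambda$ to the Springer action.
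\end{theorem}

In simply laced types, (i) is the adjoint representation. The proof also applies to the trivial representation, for which the right side is the space counted in \cite{HKL}. A relation between the remaining part of $H^*(\Fl_\gamma)^\Lambda$ and the center was proposed in \cite{BBASV}; see the introduction of \cite{BAL}. We do not compare our isomorphism with the map constructed there.

For arbitrary $\fg$ and $V$, Corollary \ref{cor:all} describes $\Hom_G(V,Z^\lambda)$ by explicit congruences. We evaluate this description only in the cases above. In particular, we do not decide which other representations occur, and we have no closed formula for $\dim Q_{(n-j,j)}^{2n}$ in general.

The proof has three steps. First we start from the coherent description of the center in \cite{BL,LQ2}. Linear Koszul duality, in the spirit of \cite{MR}, relates it to Ginzburg's isospectral commuting variety \cite{Gi}. The covariants on that variety satisfy the same congruences as the equivariant homology of $\Fl_\gamma$. Next, in types $B$ and $C$, we use the products $x_ay_a$ as equivariant parameters. This turns the problem into one about the affine Springer fiber of $GL_n$, modified by Euler classes. Finally, loop rotation gives a flat deformation, and we identify its general fiber by means of a Cherednik algebra.

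The Euler classes are suggested by the Coulomb branch description of cyclotomic Cherednik algebras \cite{BFN,KN}. Loop rotation is used for the same fiber in \cite{BAL}, and its Hessenberg filtration in \cite{CM}.

Section \ref{sec:center} contains the first step, and Section \ref{sec:asf} proves Theorem \ref{thm:geom}. Section \ref{sec:deform} constructs the deformation. Section \ref{sec:quasi} proves Theorem \ref{thm:main} and Corollary \ref{cor:numbers}.

\section{The small quantum group}\label{sec:center}

In this section we express the isotypic components of $Z^\lambda$ through polynomials on $\ft\times\ft$. We identify $\fg$ and $\ft$ with their duals by an invariant form.

\subsection{The isospectral commuting variety}

Let $P\supset B$ be a parabolic subgroup with Weyl group $W_\lambda$, Lie algebra $\fp$ and nilradical $\fn$. Put $\widetilde N=G\times_P\fn$. By \cite{BL,LQ2} there is an isomorphism
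\[Z^\lambda\cong\bigoplus_{i+j+k=0}H^i(\widetilde N,\textstyle\bigwedge^jT\widetilde N)^k,\]
and it is $G$-equivariant by \cite[Section 3]{LQ3}. In the grading $k$, linear functions on the fibers have degree $2$. The symplectic form identifies polyvector fields with differential forms, so
\begin{equation}\label{eq:BL}
Z^\lambda\cong\bigoplus_{m\ge0}H^{-2m}\Big(\widetilde N,\bigoplus_j\Omega^j[j]\Big)_m .
\end{equation}
Here the subscript $m$ is the weight for the usual dilation of the fibers.

Let $\fX$ be the normalization of the reduced fiber product of the commuting variety $\{(x,y)\in\fg\times\fg:[x,y]=0\}$ with $\ft\times\ft$ over $(\ft\times\ft)/W$. Put $\cM=\C[\fX]$, and let $\fm\subset\C[\fg\times\fg]$ be the ideal of the origin. For a complex $K$ of $P$-modules, write $I(K)=R\Gamma(G/P,G\times_PK)$. We use the following results of \cite{Gi}.
\begin{itemize}
\item The variety $\fX$ is irreducible. The locus where neither $x$ nor $y$ is regular has codimension at least two.
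\item For $P=B$, the functor $I$ takes the Koszul complex of the bracket $\fb\times\fb\to\fn$ to the algebra $\cM$, placed in degree zero.
\end{itemize}

Put $S=\C[\fp]$, with tautological element $y\in\fp$. For a $P$-module $U$, let
\[\cE(U)=[\,S\otimes U\xrightarrow{\ y\ }S\otimes U\,]\]
be placed in degrees $-1,0$. Then $\cA_P=\Sym_S\cE(\fp^*)$ is the Koszul complex of the bracket $\fp\times\fp\to\fp$. It is bigraded by the degrees in $x$ and $y$.

\begin{lemma}\label{lem:parabolic}
The complex $I(\cA_P)$ has no cohomology in positive degrees, and $H^0I(\cA_P)=\cM^{W_\lambda}$.
\end{lemma}

\begin{proof}
For $P=B$, the odd generators in $\ft^*\subset\fb^*$ are cycles. The quotient of $\cA_B$ by the ideal they generate is Ginzburg's complex. The ideal is filtered by copies of that complex shifted to the left. This proves the lemma for $B$.

In general, let $Y_P=G\times_P\operatorname{Spec}\cA_P$. It is a quasi-smooth derived scheme of virtual dimension $\dim\fg$, and $Y_P/G$ is the shifted tangent bundle $T[-1](\fp/P)$. The cotangent complex of $Y_P/G$ is an extension of the pullbacks of $\mathbb L_{\fp/P}[1]$ and $\mathbb L_{\fp/P}$. Hence the canonical bundle of $Y_P$ has a trivialization of bidegree zero. These trivializations agree along the proper map $\varphi:Y_B\to Y_P$ wherever $\fb/B\to\fp/P$ is \'etale.

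Grothendieck duality therefore gives a trace $R\varphi_*\cO\to\cO$. The composite $\cO\to R\varphi_*\cO\to\cO$ is a function of bidegree zero, hence a constant. Over the locus where $x$ is regular semisimple, $\varphi$ is finite \'etale of degree $|W_\lambda|$, so this constant is $|W_\lambda|$.

Thus $I(\cA_P)$ is a direct summand of $I(\cA_B)$, which gives the vanishing. Moreover $H^0I(\cA_P)$ is a subring of the normal domain $\cM$, and it is a direct summand as a module over itself. So it is a normal domain. The ring $\cM^{W_\lambda}$ is finite over it and agrees with it where $x$ is regular semisimple. The two rings are therefore equal.
\end{proof}

\begin{remark}
For $P=G$ the lemma says that the commuting scheme is normal. This is a theorem of Sempliner and Yang \cite{SY}.
\end{remark}

\begin{proposition}\label{prop:fiber}
There is an isomorphism of $G$-modules $(Z^\lambda)^*\cong(\cM/\fm\cM)^{W_\lambda}$.
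\end{proposition}

\begin{proof}
Let $R=S\otimes\Sym(\fg^*[1])$ be the Koszul complex of $\fg^*\to\fp^*$. The cotangent complex of $\widetilde N$ is induced from the complex
\[\C[\fn]\otimes(\fg^*\oplus\fn^*)\to\C[\fn]\otimes\fp^*\]
in degrees $0,1$. Shift it by one and take the symmetric algebra. This shows that the weight $m$ part of $R\Gamma(\widetilde N,\bigoplus\Omega^j[j])$ is $I(R\otimes_S\Sym^m\cE(\fn^*))$.

Let $F$ be a perfect equivariant complex of $S$-modules, with dual $F^\vee$. By the self-duality of the Koszul complex and local duality, the linear dual of $R\otimes_SF$ is $R\otimes_SF^\vee\otimes(\det\fn)^{-1}[-\dim\fn]$. The canonical bundle of $G/P$ is induced from $\det\fn$, so Serre duality gives
\[I(R\otimes_SF)^*\cong I(R\otimes_SF^\vee).\]
We have $\cE(\fn^*)^\vee=\cE(\fn)[-1]$, and hence $(\Sym^m\cE(\fn^*))^\vee=\Sym^m(\cE(\fn)[1])[-2m]$. Now \eqref{eq:BL} becomes
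\[(Z^\lambda)^*\cong H^0I\big(R\otimes_S\Sym(\cE(\fn)[1])\big).\]

The exact sequence $0\to\fn\to\fg^*\to\fp^*\to0$ allows us to replace $\cE(\fn)[1]$ by the cone of $\cE(\fg^*)\to\cE(\fp^*)$. The resulting complex is obtained from $\cA_P$ by freely adjoining three copies of $\fg^*$. Two of them lie in degree $-1$, and their differentials are the linear functions of $x$ and of $y$. The third lies in degree $-2$.

Filter by the homological degree in these new generators. They form $G$-modules, so they can be taken outside $I$. By Lemma \ref{lem:parabolic} the spectral sequence lies in one quadrant, and its corner term is the cokernel of $\cM^{W_\lambda}\otimes(\fg^*\oplus\fg^*)\to\cM^{W_\lambda}$.
\end{proof}

\subsection{The isotypic components}

Put $O=\C[\ft\times\ft]$. For a root $\alpha$, let $I_\alpha=(\alpha(x),\alpha(y))\subset O$, and let $E_\alpha$ be a root vector. For a finite dimensional $G$-module $V$ define
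\[M_V=\{f\in O\otimes V^T\mid E_\alpha^mf\in I_\alpha^m\otimes V\text{ for all roots }\alpha\text{ and all }m\ge1\}.\]

\begin{proposition}\label{prop:cov}
Restriction to $\ft\times\ft$ is an isomorphism $(\cM\otimes V)^G\cong M_V$. It carries the action of $W$ on $\cM$ to the diagonal action on $O\otimes V^T$.
\end{proposition}

\begin{proof}
By \cite{KNV}, restriction identifies $(\C[\fg]\otimes V)^G$ with the $W$-invariants in
\[M'=\{f\in\C[\ft]\otimes V^T\mid\alpha^m\text{ divides }E^m_\alpha f\text{ for all }\alpha,m\}.\]
The map $\C[\ft]\otimes_{\C[\ft]^W}(M')^W\to M'$ is an isomorphism. Indeed, its source is free, so we may check this in codimension one. Near a general point of $\ker\alpha$, the module $M'$ is generated by the elements $\alpha^mv$, where $v\in V^T$ lies in a $(2m+1)$-dimensional irreducible module for the root $\mathfrak{sl}_2$. These elements are $s_\alpha$-invariant, as required. Thus $M'$ is the module of covariants on $\fg\times_{\ft/W}\ft$.

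Let $p_1,\dots,p_r$ be basic invariants of $\fg$. If $x$ is regular, the elements commuting with it are written uniquely as $y=\sum c_i\nabla p_i(x)$. So the locus $\fX_1\subset\fX$ where $x$ is regular is $(\fg^{\rm reg}\times_{\ft/W}\ft)\times\C^r$, and its module of covariants is $M'[c_1,\dots,c_r]$. The locus $\fX_2$ where $y$ is regular is described in the same way.

A covariant on $\fX$ is the same as a covariant on $\fX_1\cup\fX_2$. Its restriction to $\ft\times\ft$ has denominators depending on $x$ alone, and also on $y$ alone, so it lies in $O\otimes V^T$. For $x\in\ft$, the determinant of $c\mapsto y$ is a multiple of the product of the positive roots, and $\alpha(x)$ divides $\alpha(y)$. Near a general point of $\ker\alpha$ we may therefore replace the coordinates $c_i$ by $\alpha(y)/\alpha(x)$ and the components of $y$ along $\ker\alpha$. It follows that an element of $O$ is divisible by $\alpha(x)^m$ in $\C[\ft][c]$ exactly when it lies in $I_\alpha^m$. The same conditions arise from $\fX_2$.

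The last assertion follows from equivariance under the normalizer of $T$.
\end{proof}

The space $(\fm\cM\otimes V)^G$ is spanned by the contractions of $(\cM\otimes V\otimes\fg)^G$ with $x$ and with $y$. We obtain a description of the entire center.

\begin{corollary}\label{cor:all}
For every $\fg$, $V$ and $\lambda$,
\[\Hom_G(V,Z^\lambda)^*\cong\Big(M_V\big/\big(\langle x,M_{V\otimes\fg}\rangle+\langle y,M_{V\otimes\fg}\rangle\big)\Big)^{W_\lambda}.\]
\end{corollary}

For some $V$ this depends only on the Weyl group. For a $W$-module $E$ put
\begin{align*}
B_E&=\{f\in O\otimes E\mid f\equiv s_\alpha f\bmod I_\alpha\text{ for all }\alpha\},\\
C_E&=B_E\big/\big(\langle x,B_{E\otimes\ft}\rangle+\langle y,B_{E\otimes\ft}\rangle\big).
\end{align*}
In the congruence, $s_\alpha$ acts on $E$ only. Both spaces carry the diagonal action of $W$.

Following Broer \cite{Br}, call a $G$-module $U$ \emph{small} if none of its weights is twice a root. We always have $M_U\subset B_{U^T}$, and equality holds if $U$ is small.

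\begin{proposition}\label{prop:small}
If $V$ is as in Theorem \ref{thm:geom}, then $\Hom_G(V,Z^\lambda)^*\cong(C_{V^T})^{W_\lambda}$.
\end{proposition}

\begin{proof}
These $V$ are small, so $M_V=B_{V^T}$. The contractions in Corollary \ref{cor:all} factor through the projection $M_{V\otimes\fg}\to B_{V^T\otimes\ft}$, and we must show that this projection is onto. The functor $E\mapsto B_E$ is exact. So it suffices to find a small module $U$ and a map $U\to V\otimes\fg$ such that $U^T\to V^T\otimes\ft$ is onto.

In case (ii) we may assume that $V=\bigwedge^{2j}\C^{2n}$. Take
\[U=\C^{2n}\otimes\big(\textstyle\bigwedge^{2j+1}\C^{2n}\oplus\bigwedge^{2j-1}\C^{2n}\big).\]
A weight of $U$ has at most one coordinate $\pm2$, and its other coordinates lie in $\{0,\pm1\}$. So $U$ is small. Map $U$ to $\C^{2n}\otimes\C^{2n}\otimes V$ by comultiplication on the first summand and by insertion of the invariant tensor on the second. Then project $\C^{2n}\otimes\C^{2n}$ onto $\fg$.

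The space $V^T$ has the basis $\omega_J=\bigwedge_{a\in J}(v_a\wedge v_{-a})$, where $|J|=j$ and $v_{\pm a}$ is the standard basis of $\C^{2n}$. Let $h_a$ be the standard basis of $\ft$. Up to a nonzero scalar, $\omega_J\otimes h_a$ is the image of $v_a\otimes(v_{-a}\wedge\omega_{J\setminus\{a\}})$, whether or not $a\in J$. This settles (ii), and also (i) in type $C$.

In the remaining cases, let $U$ be the complement of the Cartan component of $V\otimes\fg$. It is small. In simply laced types this holds because twice the highest root has multiplicity one in $\fg\otimes\fg$. In type $B$ we have $U=V\oplus\bigwedge^3V$. In type $F_4$ it is the sum of the modules of dimensions $26$ and $273$.

If $U^T\to V^T\otimes\ft$ were not onto, some nonzero $v\in V^T\otimes\ft$ would be orthogonal to $U$ for an invariant Hermitian form. It would then lie in the Cartan component, where the Casimir tensor $\Omega$ acts by a positive scalar. But $\Omega$ maps $V^T\otimes\ft$ into $\bigoplus_\alpha V_\alpha\otimes\fg_{-\alpha}$, so $(\Omega v,v)=0$. This is a contradiction.
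\end{proof}

\section{Affine Springer fibers}\label{sec:asf}

In this section we identify $C_E$ with an isotypic part of the homology of $\Fl_\gamma$. The Springer action is normalized to be trivial on $H^0$.

\subsection{Equivariant homology}

The fiber $\Fl_\gamma$ is paved by affine spaces \cite{GKM2}. The fixed points of the maximal torus $T^\vee\subset G^\vee$ are indexed by $\tW$. By localization, we write an equivariant homology class as a finite sum $\xi=\sum\xi_w[w]$ with rational coefficients. Let $\Delta$ be the product of the positive roots, and put
\begin{equation}\label{eq:f}
f_\sigma=\Delta\sum_{\beta\in\Lambda}\sigma(\xi_{\sigma^{-1}t^\beta})\,e^\beta\qquad(\sigma\in W).
\end{equation}
We denote the variable in $\ft$ by $y$. The next lemma is a form of the description in \cite{GKM1}. It also holds for $GL_n$, with $\Lambda=\Z^n$.

\begin{lemma}\label{lem:gkm}
Formula \eqref{eq:f} identifies $H_*^{T^\vee}(\Fl_\gamma)$ with the set of families $f_\sigma\in\C[\Lambda]\otimes\C[\ft]$ such that
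\[f_\sigma\equiv f_{s_\alpha\sigma}\mod(e^\alpha-1,\alpha(y))\qquad\text{for all }\alpha,\sigma.\]
\end{lemma}

\begin{proof}
The homology is free over $\C[\ft]$, so it is the intersection of its localizations in codimension one. The fixed locus of the subtorus defined by a root is a disjoint union of infinite chains of projective lines. There is one chain for each coset of the corresponding affine Weyl group of rank one. The homology of a chain consists of the sums whose coefficients have at most simple poles along that root, with total residue zero. These are the stated congruences.
\end{proof}

In these terms, the dot action of $t^\beta$ multiplies $f_\sigma$ by $e^{\sigma\beta}$, and the dot action of $W$ translates $\sigma$ on the right. An equivariant parameter $z$ multiplies $f_\sigma$ by $\sigma(z)$. The Springer action of $W$ translates the fixed points on the right. It therefore becomes the diagonal action twisted by $\sgn$, the twist coming from $\Delta$.

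\subsection{The isotypic parts of the cohomology}

\begin{proposition}\label{prop:asf}
For every $W$-module $E$ there is an isomorphism
\[\Hom_{\tW}(E,H^*(\Fl_\gamma))\cong C_E^*\otimes\sgn,\]
where $W$ acts on the left side by the Springer action.
\end{proposition}

\begin{proof}
The left side is dual to $(H_*(\Fl_\gamma)_\Lambda\otimes E)^W$. The coinvariants $H_*(\Fl_\gamma)_\Lambda$ are obtained from the equivariant homology by killing the equivariant parameters and the augmentation ideal of $\C[\Lambda]$. They depend only on the completion at that ideal. The substitution $e^\beta=\exp\beta(x)$ identifies this completion with the completion of $B_{\C[W]}$.

Hence $H_*(\Fl_\gamma)_\Lambda$ is the cokernel of the two maps $B_{\C[W]}\otimes\ft\to B_{\C[W]}$ which send $f\otimes z$ to $(\langle x,\sigma z\rangle f_\sigma)$ and $(\langle y,\sigma z\rangle f_\sigma)$. Tensor with $E$ and take invariants for the dot action. Evaluation at $\sigma=1$ turns these maps into the two contractions $B_{E\otimes\ft}\to B_E$.
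\end{proof}

Propositions \ref{prop:small} and \ref{prop:asf} together prove Theorem \ref{thm:geom}.

\section{Loop rotation and Hessenberg varieties}\label{sec:deform}

From now on $W$ is the group of signed permutations. In this section we rewrite $C_E$ in terms of $GL_n$ and deform it. The symbols $\Fl_\gamma$ and $T$ now refer to $GL_n$, and $u_1,\dots,u_n$ are the equivariant parameters.

\subsection{Passing to $GL_n$}

Fix $e\in\{0,1\}$ and put $E=\C[S_n]\otimes\chi^e$. The right action of $S_n$ on $E$ commutes with $W$, and $C_{S_\nu\otimes\chi^e}=C_E\otimes_{S_n}S_\nu$. We decompose $C_E$ according to the parities $\varepsilon_a\in\{0,1\}$ of the degrees in the pairs $(x_a,y_a)$. By symmetry, it is enough to study the part $C_E^\varepsilon$ for $\varepsilon_1\le\dots\le\varepsilon_n$. It carries the diagonal action of the stabilizer $S_\varepsilon\subset S_n$. Put
\[o_a=\frac12\Big(\varepsilon_a+\frac a{n+1}\Big),\qquad
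(\rho_-,\rho_+)=\begin{cases}(-\frac12,1)&\text{if }e=0,\\(\frac12,0)&\text{if }e=1.\end{cases}\]
Then $0<o_1<\dots<o_n<1$. For $\beta\in\Z^n$ put $p_a=\beta_a+o_a$. We label the fixed point $w=\sigma^{-1}t^\beta$ by the real numbers $w_i=p_{\sigma(i)}$. Finally, put
\[\kappa(p)=\#\{m\in\Z_{\le0}:m>p-\rho_-\}+\#\{m\in\Z_{<0}:m>p-\rho_+\}.\]

\begin{lemma}\label{lem:translate}
The parity $\varepsilon$ part of $B_E$ is
\[B^\varepsilon=\Big\{\xi\in H_*^T(\Fl_\gamma)\ \Big|\ \prod_iu_i^{\kappa(w_i)}\text{ divides }\xi_w\text{ for all }w\Big\}.\]
Moreover $C_E^\varepsilon=B^\varepsilon/\sum_i(R_i^-+R_i^+)$. Here $R_i^-$ is defined by requiring one more factor $u_i$ in $\xi_w$ whenever $w_i>\rho_-$, and $R_i^+$ by requiring one more factor $u_i$ whenever $w_i<\rho_+$.
\end{lemma}

\begin{proof}
Let $\fm_a=(x_a,y_a)$. An element of $B_E$ is a family $f_\sigma\in\prod_a\fm_a^e$, indexed by $\sigma\in S_n$. It satisfies $f_\sigma\equiv f_{(ab)\sigma}$ modulo both of the ideals $(x_a\mp x_b,y_a\mp y_b)$.

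Put $X_a=x_a^2$ and $\theta_a=x_ay_a$, and invert the $x_a$. Then the intersection of the two ideals becomes $(X_a-X_b,\theta_a-\theta_b)$. By Lemma \ref{lem:gkm}, with $e^\beta=X^\beta$, the family $x^{-\varepsilon}f_\sigma$ corresponds to a class $\xi$. In its component $\sigma$ we have $u_i=\theta_{\sigma(i)}$.

In one pair of variables, $\C[x,y]$ is spanned by the $x^k\theta^l$ with $k\in\Z$ and $l\ge\max(0,-k)$. For the ideal $(x,y)$, the bound at $k=0$ becomes $l\ge1$. With $k=2\beta_a+\varepsilon_a$, the bound for $\fm_a^e$ is $\kappa(p_a)$ in both cases. This proves the first assertion.

Write an element of $B_{E\otimes\ft}$ as $(g_{\sigma,a})$. Its congruences relate only components with the same value of $i=\sigma^{-1}(a)$, so the module is a direct sum over $i$. Contraction with $x$ maps the $i$-th summand onto
\[\Big\{f\in B_E\ \Big|\ f_\sigma\in x_{\sigma(i)}\fm_{\sigma(i)}^{1-e}\prod_{b\ne\sigma(i)}\fm_b^e\text{ for all }\sigma\Big\}.\]
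Surjectivity holds because $x_c$ is not a zero divisor modulo $(x_a\mp x_b,y_a\mp y_b)$. The same applies to $y$.

Replacing $\fm_a^e$ by $x_a\fm_a^{1-e}$ raises the bound on $l$ by one exactly when $k<2\rho_+$. Replacing it by $y_a\fm_a^{1-e}$ does so exactly when $k\ge2\rho_-$. These conditions say that $p_a<\rho_+$ and $p_a>\rho_-$, respectively.
\end{proof}

\subsection{The loop-equivariant homology}

Let $\cO=\C[[t]]$, and let $v_1,\dots,v_n$ be the standard basis of $\C^n$. We write points of $\Fl_\gamma$ as increasing lattice chains $(L_r)_{r\in\mathbb R}$, which jump at $o_a+\Z$ and satisfy $L_{r+1}=t^{-1}L_r$. At the fixed point $w$, the lattice $L_r$ is spanned by the $t^mv_i$ with $m\ge w_i-r$.

Loop rotation preserves $\Fl_\gamma$, and we give $t^mv_i$ the weight $u_i+m\hbar$. Put $H=H_*^{T\times\C^*}(\Fl_\gamma)$. The following facts come from \cite{GKM2} and the localization theorem.
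\begin{enumerate}
\item[(F1)] Take any Iwahori subgroup between $T$ and $GL_n(\cO)$. Its orbits cut $\Fl_\gamma$ into affine cells, and the classes of their closures form a basis of $H$ over $\C[u,\hbar]$.
\item[(F2)] The poles of a coefficient $\xi_w$ are simple. They lie along the forms $u_i-u_k+m\hbar$ with $i\ne k$ and $|w_i-w_k-m|<1$, which are the weights of the invariant curves through $w$.
\item[(F3)] The $GL_n(\cO)$-orbits are indexed by $\beta$. The orbit $\beta$ meets $\Fl_\gamma$ in an iterated affine bundle over a regular semisimple Hessenberg variety $\Hess_\beta$. The graph of $\Hess_\beta$ joins $a$ and $b$ when $|p_a-p_b|<1$.
\end{enumerate}
On each connected component, order the $\beta$ compatibly with closures and with finite initial segments. By (F3), this filters $H$ with $\gr_\beta H\cong H_*^T(\Hess_\beta)[\hbar]$. The isomorphism changes the coefficients only by products of forms $u_i-u_k+m\hbar$ with $i\ne k$. Divisibility of coefficients is always understood with these forms inverted.

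We use three kinds of operators on $H$; compare \cite[Section 5]{BAL}. First, let $\theta_a$ be the Chern class of the jump of $L_r$ at $o_a$. It multiplies $[\sigma^{-1}t^\beta]$ by $u_{\sigma^{-1}(a)}+\beta_a\hbar$.

Second, rotation of the chain gives an automorphism $\pi$. It moves every $w_i$ up to the next point of $\bigcup_a(o_a+\Z)$.

Third, for $1\le a<n$, let $w'$ be obtained from $w$ by interchanging the fractional parts $o_a$ and $o_{a+1}$. Let $d$ be the value of $\theta_a-\theta_{a+1}$ at $w$. The Springer operator is
\begin{equation}\label{eq:springer}
s_a[w]=[w]-(d-\hbar)\,\frac{[w]-[w']}{d}.
\end{equation}
It preserves $H$. Indeed, $[w]\mapsto([w]-[w'])/d$ is, up to sign, push-pull along the $a$-th $\mathbb P^1$-fibration of the flag variety. The class $\theta_a-\theta_{a+1}-\hbar$ is represented on $\Fl_\gamma$ by the zero locus of a matrix entry of $\gamma$, and this locus is a union of fibers.

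All these operators commute with the dot action of $S_n$, which permutes the $w_i$ and the $u_i$.

\subsection{A flat deformation}

Let $J$ and $J'$ be lattices stable under a common Iwahori subgroup as in (F1). At each fixed point $w$, let $K_w(J,J')$ be the product of the weights of
\[L_{\rho_-}/(L_{\rho_-}\cap J)\ \oplus\ L_{\rho_+}/(L_{\rho_+}\cap J').\]
Let $\bB(J,J')$ consist of the $\xi\in H$ such that $K_w(J,J')$ divides $\xi_w$ for all $w$.

\begin{lemma}\label{lem:basis}
The module $\bB(J,J')$ has a $\C[u,\hbar]$-basis indexed by the fixed points. The element indexed by $w$ equals $K_w(J,J')$ times the class of the cell of $w$, modulo lower cells. Its specialization at $\hbar=0$ is a basis of the submodule of $H^T_*(\Fl_\gamma)$ defined by the specialized conditions.
\end{lemma}

\begin{proof}
On the cell of $w$, the sublattices $L_{\rho_-}\cap J\subset L_{\rho_-}$ and $L_{\rho_+}\cap J'\subset L_{\rho_+}$ have constant codimension. They define a map to a product of Grassmannians. Let $Y$ be the closure of its graph. On $Y$ we have tautological lattices $L'\subset L_{\rho_-}\cap J$ and $L''\subset L_{\rho_+}\cap J'$. Push the Euler class of $L_{\rho_-}/L'\oplus L_{\rho_+}/L''$ forward to $\Fl_\gamma$. The resulting class has the required leading term.

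The fixed points of $Y$ are isolated. At a fixed point lying over $v$, the Euler class is divisible by $K_v(J,J')$. The denominators in the localization formula are differences of weights of the vectors $t^mv_i$, so they are coprime to $K_v(J,J')$. Hence the class lies in $\bB(J,J')$.

Conversely, if $w$ is maximal in the support of an element of $\bB(J,J')$, then the coefficient of its cell is divisible by $K_w(J,J')$. So our classes form a basis. The same triangularity argument applies at $\hbar=0$.
\end{proof}

Put $K_w=K_w(t\cO^n,\cO^n)$, and define
\begin{gather*}
\bB=\bB(t\cO^n,\cO^n),\qquad \bR_i^-=u_i\,\bB(t\cO^n+\C v_i,\ \cO^n),\\
\bR_i^+=\bB\Big(t\cO^n,\ t\cO^n+\sum_{k\ne i}\C v_k\Big),\qquad
\bC=\bB\Big/\sum_i(\bR_i^-+\bR_i^+).
\end{gather*}
Then $K_w$ specializes to $\prod u_i^{\kappa(w_i)}$. The submodules $\bR_i^\pm\subset\bB$ are defined by one more factor $u_i$, exactly as in Lemma \ref{lem:translate}. So Lemma \ref{lem:basis} gives $\bC/\hbar\bC=C_E^\varepsilon$.

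If $\varepsilon_a=\varepsilon_{a+1}$, the points $w$ and $w'$ in \eqref{eq:springer} have the same lattices $L_{\rho_\pm}$. Thus $S_\varepsilon$ acts on $\bC$. At $\hbar=0$ this is the diagonal action twisted by the sign character.

To describe the general fiber, put
\begin{align*}
N_i^-(\rho)&=\{\xi\in H\mid u_i\text{ divides }\xi_w\text{ whenever }w_i>\rho\},\\
N_i^+(\rho)&=\{\xi\in H\mid u_i\text{ divides }\xi_w\text{ whenever }w_i<\rho\}.
\end{align*}
Let $\overline H=H/(u_1,\dots,u_n,\hbar-1)$, and let $U^\pm(\rho)\subset\overline H$ be the image of $\sum_iN_i^\pm(\rho)$. The same conditions, with $\rho=\rho_\pm$, define submodules $N^\pm_{i,\beta}\subset H_*^T(\Hess_\beta)$. Let $C(\beta)$ be the quotient of $H_*^T(\Hess_\beta)$ by their sum. It is killed by the $u_i$, so it is finite dimensional.

\begin{theorem}\label{thm:flat}
The module $\bC$ is free over $\C[\hbar]$, with $\gr_\beta\bC=C(\beta)[\hbar]$. There are isomorphisms
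\[C_E^\varepsilon\otimes\sgn\ \cong\ \overline H\big/\big(U^-(\rho_-)+U^+(\rho_+)\big)\ \cong\ \bigoplus_\beta C(\beta).\]
The first is an isomorphism of $S_\varepsilon\times S_n$-modules, and $\sgn$ is the sign character of $S_\varepsilon$. The second is the decomposition into generalized eigenspaces of the $\theta_a$.
\end{theorem}

\begin{proof}
On the orbit $\beta$, the function $w\mapsto K_w$ is the Euler class $K$ of a vector bundle. We claim that
\[\gr_\beta\bB=K\cdot H_*^T(\Hess_\beta)[\hbar],\qquad\gr_\beta\bR_i^\pm=K\cdot N_{i,\beta}^\pm[\hbar].\]
By Lemma \ref{lem:basis}, the left sides consist of all elements of $\gr_\beta H$ which satisfy the relevant divisibility conditions. The multiples by $K$ of the cell classes satisfy the conditions for $\bB$, and they have the smallest possible leading coefficients. This proves the first equality, and the second follows from it.

We obtain a surjection of graded $\C[\hbar]$-modules
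\begin{equation}\label{eq:surj}
C(\beta)[\hbar]\longrightarrow\gr_\beta\bC .
\end{equation}
Now set $\hbar=1$ and localize at $u=0$. The localization does not affect either side of \eqref{eq:surj}. Modulo $u$, the operator $\theta_a$ has the single eigenvalue $\beta_a$ on $\gr_\beta H$.

The modules $H$, $\bB$, $\bR_i^\pm$ and $N_i^\pm(\rho_\pm)$ are all stable under the $\theta_a$. By the Chinese remainder theorem, each of them is now the direct sum of its parts supported on the fixed points of a single orbit. Consequently $\gr_\beta$ commutes with taking sums of these submodules, and \eqref{eq:surj} is bijective at $\hbar=1$. Its kernel is graded and torsion free, so it is zero.

This proves the first assertion. It follows that the fibers of $\bC$ at $0$ and $1$ are isomorphic as representations of the finite group $S_\varepsilon\times S_n$. After the localization above, division by $K$ identifies $\bB$ with $H$ and $\bR_i^\pm$ with $N_i^\pm(\rho_\pm)$. It commutes with $S_\varepsilon\times S_n$. This gives the stated description of the fiber at $1$.
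\end{proof}

\section{Quasi-invariants}\label{sec:quasi}

In this section we identify the dual of $\overline H$ with a module of Laurent polynomials. The subspaces $U^\pm$ then impose bounds on the exponents. The two lemmas below hold for any $n$ and any $0<o_1<\dots<o_n<1$.

\subsection{The Cherednik algebra}

Let $S_n$ act diagonally on $\C(X_1,\dots,X_n)\otimes S_\nu$. We write $s_{ab}$ for a transposition acting in this way, and put $s_a=s_{a,a+1}$. Let $\sH$ be the rational Cherednik algebra generated by $S_n$, the $X_a$ and the Dunkl operators
\[T_a=\partial_a-\sum_{b\ne a}\frac1{X_a-X_b}(1-s_{ab}).\]
Let $\be^-$ be the antisymmetrizer of $S_n$, and let $\delta=\prod_{a<b}(X_a-X_b)$. Put
\[\cQ_\nu=\{f\in\C[X]\otimes S_\nu\mid f\equiv(ab)f\bmod(X_a-X_b)^2\text{ for all }a\ne b\}.\]
We use the following known results.
\begin{enumerate}
\item[(C1)] The algebra $\sH$ is simple. Its category $\mathcal O$ is semisimple, and its objects are free over $\C[X]$. Conjugation by $\delta$ identifies $\be^-\sH\be^-$ with the algebra $\mathcal D(\C^n)^{S_n}$ of invariant differential operators \cite{BEG}.
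\item[(C2)] The space $\cQ_\nu$ is an $\sH$-module in category $\mathcal O$ \cite{BC}. It is simple, by (C1) and because it becomes irreducible when $\delta$ is inverted.
\item[(C3)] The localization $\sH^\times=\sH[X_1^{-1},\dots,X_n^{-1}]$ is the trigonometric Cherednik algebra \cite{Su}. It is generated by the extended affine Weyl group $\langle s_a,\pi\rangle$ and commuting elements $\theta_a$, where
\[\pi=X_1s_1\cdots s_{n-1},\qquad\theta_a=X_aT_a-\sum_{b<a}s_{ab}.\]
The remaining relations say that $s_a$ commutes with $\theta_b$ for $b\ne a,a+1$, and that
\[s_a\theta_a-\theta_{a+1}s_a=1,\qquad\pi\theta_a=\theta_{a+1}\pi\quad(a<n),\qquad\theta_1\pi=\pi(\theta_n+1).\]
Under the identification in (C1), a symmetric polynomial in the $\theta_a$ becomes the same polynomial in the $X_a\partial_a$.
\end{enumerate}

The operators of Section \ref{sec:deform} satisfy the relations in (C3) at $\hbar=1$, so $\overline H$ is an $\sH^\times$-module. Let $\overline H_\nu=\overline H\otimes_{S_n}S_\nu$, taken for the dot action. Let $\overline H{}^\vee_\nu$ be the direct sum of the duals of its generalized weight spaces. It is an $\sH^\times$-module through the anti-involution which fixes $s_a$ and $\theta_a$ and inverts $\pi$. Finally, let $\cQ_\nu^\times$ be the localization of $\cQ_\nu$ at $X_1\cdots X_n$.

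\begin{lemma}\label{lem:module}
There is an isomorphism of $\sH^\times$-modules $\overline H{}_\nu^\vee\cong\cQ_\nu^\times$.
\end{lemma}

\begin{proof}
For $\mu\in\Z^n$, the fiber $F_\mu$ of the affine flag variety over the point $t^\mu$ of the affine Grassmannian lies in $\Fl_\gamma$. By \eqref{eq:springer}, every class in $\be^-H$ has the form $\sum c_\mu[F_\mu]$ with rational coefficients $c_\mu$.

The $c_\mu$ are polynomials, by (F2). Indeed, a pole along $u_i-u_k+m\hbar$ with $m=\mu_i-\mu_k$ would produce a double pole in $\xi_w$. For any other $m$, the inequality in (F2) fails at some fixed point of $F_\mu$.

So the $[F_\mu]$ form a basis of $\be^-H$, and the dot action permutes them. A symmetric polynomial in the $\theta_a$ acts on $[F_\mu]$ by its value at $u+\mu\hbar$. Hence the weight $S_n\mu$ has multiplicity $\dim S_\nu^{\operatorname{Stab}\mu}$ in $\be^-\overline H{}^\vee_\nu$. The same multiplicities occur in
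\[\be^-\cQ_\nu^\times=\delta\,(\C[X^{\pm1}]\otimes S_\nu)^{S_n}.\]

By (C1), $\sH^\times$ is Morita equivalent to $\mathcal D((\C^*)^n)^{S_n}$, and therefore to $\mathcal D((\C^*)^n)\rtimes S_n$. Each of our two modules corresponds to a module on which the $X_a\partial_a$ act locally finitely with integral eigenvalues. Such a module has the form $\C[X^{\pm1}]\otimes Y$, where $Y$ is its generalized weight space of weight zero.

The multiplicities above are the numbers $\dim Y^{\operatorname{Stab}\mu}$. They force $Y\cong S_\nu$ as an $S_n$-module. Since this is irreducible, the commuting nilpotent operators $X_a\partial_a$ vanish on $Y$. So the two modules are isomorphic.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $\rho$ be a real number outside $\bigcup_a(o_a+\Z)$. Under the isomorphism of Lemma \ref{lem:module}:
\begin{enumerate}
\item[(a)] $f$ annihilates $U^-(\rho)$ if and only if every monomial $X^\mu$ of $f$ satisfies $\mu_a+o_a>\rho$ for all $a$;
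\item[(b)] $f$ annihilates $U^+(\rho)$ if and only if every monomial $X^\mu$ of $f$ satisfies $\mu_a+o_a<\rho+n-1$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both conditions of either statement, applying $\pi$ moves $\rho$ past one point of $\bigcup_a(o_a+\Z)$. So it suffices to treat one value of $\rho$ in each case.

(a) Take $\rho=0$. The module $N_i^-(0)$ is stable under the $s_a$, the $\theta_a$ and $\pi^{-1}$. It is also stable under $\theta_1\pi$, because $\theta_1=u_i$ at any fixed point with $w_i=o_1$. So the annihilator $A$ of $U^-(0)$ is stable under $s_a$, $\theta_a$, $\pi$ and $\pi^{-1}\theta_1$. These elements generate $\sH$.

Suppose that the $p_a$ are positive and more than $1$ apart. Then the weight space $\beta$ of $\overline H$ is the regular representation of $S_n$, and it meets $U^-(0)$ in zero. Thus $A\ne0$.

Suppose instead that some $p_a<-n$. Then the component of $a$ in the graph of $\Hess_\beta$ consists of vertices $b$ with $p_b<0$. On each connected component of $\Hess_\beta$, there is therefore an index $i$ with $w_i<0$ at every fixed point. So this whole weight space lies in $U^-(0)$.

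It follows that the degrees in $A$ are bounded below, and $A$ is a sum of objects of category $\mathcal O$. By (C1), it has no nonzero map to the torsion module $\cQ_\nu^\times/\cQ_\nu$. Since $\cQ_\nu$ is simple, we get $A=\cQ_\nu$.

(b) Take $\rho=1$. As before, $N_i^+(1)$ is stable under $s_a$, $\theta_a$, $\pi$ and $\theta_n\pi^{-1}$. So the annihilator is stable under $S_n$, the $X_a^{-1}$ and $X_n\theta_n$. The involution
\[f(X)\longmapsto(X_1\cdots X_n)^{n-1}f(X_1^{-1},\dots,X_n^{-1})\]
preserves $\cQ_\nu^\times$, and it conjugates $T_n$ into $-X_n\theta_n$. It therefore takes the annihilator to an $\sH$-submodule. The argument in (a), with inequalities reversed, shows that this submodule is $\cQ_\nu$. So the annihilator consists of the $f$ of degree at most $n-1$ in each variable.
\end{proof}

The main result of this section follows. It applies to all partitions $\nu$.

\begin{theorem}\label{thm:quasi}
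There are isomorphisms of $W$-modules
\[C_{S_\nu}^*\otimes\sgn\cong Q_\nu^{2n},\qquad C_{S_\nu\otimes\chi}^*\otimes\sgn\cong Q_\nu^{2n-4}\otimes\chi.\]
By Proposition \ref{prop:asf}, these are the multiplicity spaces of $S_\nu$ and $S_\nu\otimes\chi$ in the lattice-invariant cohomology of the affine Springer fiber of $ts$ in type $B_n$ or $C_n$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:flat} with Lemma \ref{lem:bounds}. Up to the sign character of $S_\varepsilon$, the dual of $C^\varepsilon_{S_\nu\otimes\chi^e}$ is the space of $f\in\cQ_\nu^\times$ whose monomials satisfy
\[\rho_-<\mu_a+o_a<\rho_++n-1.\]
Replace $f$ by $x^\varepsilon f(x_1^2,\dots,x_n^2)$. The inequalities then say that each exponent $2\mu_a+\varepsilon_a$ lies in $[-1,2n-1]$ if $e=0$, and in $[1,2n-3]$ if $e=1$. On both sides, the sign changes act through $x^\varepsilon$ and $\chi^e$.

Now sum over all parities. Multiply by $x_1\cdots x_n$ if $e=0$, and by its inverse if $e=1$. This moves the two intervals to $[0,2n]$ and $[0,2n-4]$, and it twists the action by $\chi$. The product of $\chi$ and the sign character of $S_n$ is the sign character of $W$.
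\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\mathfrak{sp}_{2n}$, the zero weight space of $\bigwedge^{2j}\C^{2n}$ is the permutation module on the $j$-element subsets of $\{1,\dots,n\}$. Sign changes act trivially on it. Since $\bigwedge^{2j}=V_{2j}\oplus\bigwedge^{2j-2}$, we get $V_{2j}^T=S_{(n-j,j)}$. For $\mathfrak{so}_{2n+1}$, the zero weight space of the vector representation is $\chi$. The theorem now follows from Proposition \ref{prop:small} and Theorem \ref{thm:quasi}.
\end{proof}

\subsection{Dimension formulas}

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
For $\nu=(n)$ the congruences are empty, so $\dim Q^D_{(n)}=(D+1)^n$.

(b) The preceding formula gives the multiplicity in $Z^{\rm reg}$. By Frobenius reciprocity, the sum over all blocks is the multiplicity of $\sgn\otimes\chi$ in $Q^{2n-4}_{(n)}\otimes\C[(\Z/\ell)^n]$; compare \cite[Section 2.2]{HKL}.

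This module is $Y^{\otimes n}$, where $Y$ is a space with an involution whose fixed part $Y_+$ has dimension $((2n-3)\ell+1)/2$. The character $\sgn\otimes\chi$ is trivial on sign changes and alternating on $S_n$. So its multiplicity is $\dim\bigwedge^nY_+$.

(a) The case $j=0$ gives $\dim(Z^{\rm reg})^G=(2n+1)^n$. Let $j\ge1$. By Theorem \ref{thm:flat}, the multiplicity $m_j$ of $V_{2j}$ is the sum of the multiplicities of $S_{(n-j,j)}$ in $C(\beta)$, over all $\beta$ and all $\varepsilon\in\{0,1\}^n$. Here $(\rho_-,\rho_+)=(-\frac12,1)$.

We first describe the invariants of $C(\beta)$ in any rank $m$. The $\theta_a$ act triangularly on scalar Laurent monomials. Write $q_1<\dots<q_m$ for the numbers $\mu_a+o_a$ attached to $X^\mu$. Then the weight $\beta$ of this monomial satisfies $\{p_a\}=\{q_i-i+1\}$. By Lemma \ref{lem:bounds}, $\dim C(\beta)^{S_m}$ is the number of such sequences of weight $\beta$ with $q_1>-\frac12$ and $q_m<m$.

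Now suppose that the $p_a$ split into a lower group of size $n-j$ and an upper group of size $j$, separated by a gap greater than $1$. Then $\Hess_\beta$ is a disjoint union of $\binom nj$ copies of $\Hess_{\beta'}\times\Hess_{\beta''}$, and
\[C(\beta)=\operatorname{Ind}_{S_{n-j}\times S_j}^{S_n}\big(C(\beta')\boxtimes C(\beta'')\big).\]
By Young's rule, $m_j$ is at least the number of pairs $(q',q'')$ of sequences as above, of lengths $n-j$ and $j$, whose weights are separated in this way.

As $\varepsilon$ varies, these pairs lie in a single orbit of $(\frac12\Z)^n\rtimes S_n$ in $\mathbb R^n$. The hyperplanes $q_i\in\frac12\Z$ and $q_i-q_k\in\frac12\Z$ cut $\mathbb R^n$ into simplices of volume $1/(2^nn!)$, and the orbit has one point in each. Our inequalities define a union of such simplices. So the number of pairs is $2^nn!$ times the volume of that region.

The region contains the product of the two polytopes
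\begin{gather*}
\{-\tfrac12<q'_1<\dots<q'_{n-j},\quad q'_i-i+1<-\tfrac14\text{ for all }i\},\\
\{q''_1<\dots<q''_j<j,\quad q''_i-i+1>\tfrac34\text{ for all }i\}.
\end{gather*}
In dimension $m$, each is congruent to $\{0<q_1<\dots<q_m,\ q_i<i-\frac34\}$. By Abel's formula, its volume is $\frac14(m+\frac14)^{m-1}/m!$. We also have $\binom njj^j(n-j)^{n-j}\ge n^n/(n+1)$. Therefore
\[m_j\ \ge\ \frac{2^n}{16}\binom nj\,j^{j-1}(n-j)^{n-j-1}\ \ge\ \frac{(2n)^n}{4n^2(n+1)}\ \ge\ \frac{(2n+1)^n}{7(n+1)^3}.\]
The bound on $\dim Z^{\rm reg}$ follows, since $\sum_j\dim V_{2j}=\binom{2n}{2\lfloor n/2\rfloor}$.
\end{proof}

\begin{example}
The isomorphism $\mathfrak{sp}_4\cong\mathfrak{so}_5$ gives a check on Theorem \ref{thm:main}. In (a), the space $Q^4_{(1,1)}$ is spanned by $(x_1^2-x_2^2)^2$. In (b), the space $Q^0_{(2)}$ is spanned by $1$. Under the identification of the two Weyl groups, both parts give the same character of $W$. So the five-dimensional representation occurs once in a regular block, and $(\ell^2-1)/8$ times in the whole center.
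\end{example}

\begin{example}
For $\mathfrak{sp}_6$, the module $\cQ_{(2,1)}$ consists of the solutions of
\[g_1(X_2-X_3)^2+g_2(X_3-X_1)^2+g_3(X_1-X_2)^2=0.\]
Bound the degrees of the three summands in $X_1,X_2,X_3$. The space of solutions has dimension $10$ for the bounds $(3,3,3)$, dimension $3$ for $(2,3,3)$, and is zero for $(2,2,3)$. So $V_2$, which has dimension $14$, occurs $10+3\cdot3=19$ times in $Z^{\rm reg}$. It contributes $266$ dimensions, compared with $343$ from the invariants.
\end{example}

We close with the question that Theorem \ref{thm:main} leaves open.

\begin{question}
For $\fg=\mathfrak{sp}_{2n}$, does any irreducible representation other than the $V_{2j}$ occur in the center? If not, then Theorem \ref{thm:main}(a) determines the whole center as a $G$-module.
\end{question}

\end{document}
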